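\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\de{\delta}
\def\g{\gamma}
\def\a{\alpha}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Short periods of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Jacobian of a hyperelliptic curve of any genus has a
non-zero period of squared length less than $1.91$. The best earlier
bound known to us that is independent of the genus is $2.4382\ldots$,
due to Muetzel. Our period is explicit: it is the cycle lying over the
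segment between two closest branch points.

For this cycle the constant cannot be lowered below $1.819$. We do not
determine the exact supremum of the minimal squared period length over
all hyperelliptic Jacobians, but we confine it to the interval between
$1.633$ and $1.91$.
\end{abstract}
\maketitle

\section{Notation and definitions}
All curves are smooth, projective and defined over $\C$. Let
$X=\C^g/(\Z^g+\tau\Z^g)$ be a principally polarized abelian variety
(ppav), a point of the moduli space $\A_g$. The polarization gives the
Hermitian norm
$$
\|z\|^2:=\bar z^{\,t}(\im\tau)^{-1}z
$$
on $\C^g$. The Buser--Sarnak invariant of $X$ is the squared length of
a shortest period,
$$
m(X):=\min\left\{\|\lambda\|^2\ :\ \lambda\in\Z^g+\tau\Z^g,\
\lambda\ne0\right\}.
$$
It is a continuous function on $\A_g$.

For the Jacobian $J(C)$ of a curve $C$ the period lattice is
$H_1(C,\Z)$. The imaginary part of the Hermitian form is, up to sign,
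the intersection pairing $\g\cdot\g'$, and
$\|\g\|^2=\int_C\omega\wedge*\omega$, where $\omega$ is the real
harmonic form Poincar\'e dual to $\g$. We write
$\D(u):=\int du\wedge*du$ for the Dirichlet integral of a function on a
Riemann surface, and $\D(u,v)$ for the associated bilinear form.

Let $C$ be the hyperelliptic curve $y^2=\prod(x-p_i)$. Suppose that $e$
is an embedded arc in the $x$-sphere that joins two branch points and
avoids the others. Its preimage in $C$ is a simple closed curve, whose
class, defined up to sign, we denote by $\g_e$. The complement of this
curve is a ramified double cover of the complement of $e$, so it is
connected, and therefore $\g_e\ne0$. We call two finite branch points a
{\it closest pair} if no two finite branch points are at a smaller
Euclidean distance.

Denote by $\I_g\subset\A_g$ the locus of hyperelliptic Jacobians, and
set
$$
m_{\rm hyp}:=\sup_{g\ge2}\ \sup_{X\in\I_g}m(X).
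$$
Finding this number is the hyperelliptic case of the metric approach to
the Schottky problem, in which one tells Jacobians from other ppavs by
the lengths of their periods.

\smallskip
Our main result, theorem \ref{main}, is that $\|\g_e\|^2<1.91$ whenever
$e$ is the segment joining a closest pair. Theorem \ref{hex} shows that
this constant is within about five per cent of the best possible one.
Together with a computation for the icosahedral curve we get
$$
1.633<m_{\rm hyp}<1.91.
$$
The exact value of $m_{\rm hyp}$ remains open.

The subject begins with Buser and Sarnak \cite{bs}. They showed that
the maximum of $m$ on $\A_g$ grows linearly in $g$, while on Jacobians
$m$ is at most of order $\log g$. Their upper bound comes from the
capacity of the collar of a short geodesic in the hyperbolic metric.
Lazarsfeld \cite{laz} compared $m$ with the Seshadri constant, which for
hyperelliptic curves gives $m\le\frac8\pi\cdot\frac g{g+1}$, and so
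$m_{\rm hyp}\le 8/\pi=2.546\ldots$\,. Jenni \cite{jenni} and Bavard
\cite{bav} proved that the hyperbolic systole of a hyperelliptic curve
is bounded independently of the genus. By refining their argument,
Muetzel \cite{mu} obtained
$$
m_{\rm hyp}\le\frac3\pi\log\left(3+2\sqrt3+2\sqrt{5+3\sqrt3}\right)
=2.4382\ldots\,.
$$
Our bound improves on both of these estimates for every $g\ge4$. We
keep the idea of \cite{bs} of bounding a period by the capacity of an
annulus. However, we build the annulus in the Euclidean $x$-plane, and
we let it pass between the neighboring branch points instead of
stopping at the first of them.

\section{Periods and slit annuli}
A harmonic form has the least norm in its cohomology class. We use this
in the following form.

\begin{fact}[Dirichlet principle; compare \cite{bs}]\label{dir}
Let $u:C\to\R/\Z$ be a continuous map of Sobolev class $W^{1,2}$, such
that the class of $du$ is Poincar\'e dual to $\pm\g\in H_1(C,\Z)$. Then
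$\|\g\|^2\le\D(u)$.
\end{fact}

The test function will come from a round annulus with radial slits. We
fix the radii
$$
r:=2+\sqrt3,\qquad R:=3+2\sqrt2,
$$
for which $\cosh\log r=2$ and $\cosh\log R=3$. For $2\le s\le3$ put
$d(s):=\log R-\operatorname{arccosh}s$ and
\begin{equation}\label{delta}
\de(s):=2\log\cosh\frac{d(s)}2=\log\frac{1+3s-\sqrt{8s^2-8}}2.
\end{equation}
The function $d$ is non-negative, decreasing and convex, and hence so
is $\de$. It measures the cost of one slit, and the next statement says
that these costs at worst add up, apart from a small quadratic term.
The first step of the proof is the classical maximum principle argument
for the subadditivity of capacities (compare \cite{ren}).

\begin{prop}\label{slit}
Let $w_1,\ldots,w_n$ be points with $r\le|w_j|<R$, and let $\sigma_j$
be the radial segment from $w_j$ to the circle $|w|=R$. Suppose that
$$
\sum_j\de(\cosh\log|w_j|)\le0.114.
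$$
Then there is a continuous function $U$ of class $W^{1,2}$ on
$1\le|w|\le R$ that equals $1$ on $|w|=1$, vanishes on $|w|=R$ and on
all $\sigma_j$, and satisfies $\D(U)<3.818$.
\end{prop}
\begin{proof}
Let $\Omega$ be the disc $|w|<R$ with all the $\sigma_j$ removed. It is
simply connected. Let $G$ be its Green function with pole at $0$,
extended by zero to the closed disc, and put
$$
h(w):=\log\frac R{|w|}-G(w),\qquad \eta:=h(0).
$$
Thus $h$ is the harmonic function on $\Omega$ with boundary values
$\log(R/|w|)$.

Let $h_j$ be the analogous function for the disc with only $\sigma_j$
removed. All $h_j$ are non-negative and $h=h_j$ on $\sigma_j$, so
$h\le\sum h_j$ by the maximum principle. The Koebe function shows that
the unit disc slit along $[p,1)$ has conformal radius $4p/(1+p)^2$ at
the origin. With $p=|w_j|/R$ this gives $h_j(0)=\de(\cosh\log|w_j|)$.
Therefore
\begin{equation}\label{eta}
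0\le\eta\le0.114.
\end{equation}

Next we estimate the coefficients of the expansion
$$
h=\eta+\psi,\qquad\psi(w)=\re\sum_{k\ge1}c_kw^k\qquad(|w|<r).
$$
The function $h$ is superharmonic in the disc and vanishes on its
boundary. So it is the Green potential of a positive measure $\nu$,
carried by the slits. For $|\zeta|=Re^{-t}$ and $|w|<|\zeta|$ the Green
function of the disc is
$$
\log\left|\frac{R^2-\bar\zeta w}{R(\zeta-w)}\right|
=t+\re\sum_{k\ge1}\frac{2\sinh kt}{kR^k}
\left(\frac{\bar\zeta}{|\zeta|}\right)^kw^k.
$$
In particular $\eta=\int t\,d\nu$. On the slits $e^t\le R/r$, and
$\sinh kt\le kt\cosh kt$. Hence
\begin{equation}\label{ck}
|c_k|\le\eta\left(\frac1{r^k}+\frac{r^k}{R^{2k}}\right)
\le\eta\left(\frac1r+\frac r{R^2}\right)^k\le0.378^k\,\eta.
\end{equation}

On the unit circle $G=M-\psi$, where $M:=\log R-\eta$. Let $\chi$ be the
harmonic function on $1<|w|<r$ that equals $\psi$ on $|w|=1$ and $0$ on
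$|w|=r$, extended by zero to $|w|\ge r$. Then $U:=(G+\chi)/M$ has the
required boundary values. Put $b_k:=\pi k|c_k|^2$. By Green's formula,
the Dirichlet integrals over $1<|w|<R$ are
$$
\D(G)=2\pi M-\sum b_k,\qquad \D(G,\chi)=\sum b_k,
$$
$$
\D(\chi)=\sum b_k\coth(k\log r).
$$
Adding up and using (\ref{ck}), we get
$$
\frac{\D(G+\chi)}{2\pi}=M+\sum_{k\ge1}\frac{k|c_k|^2}{1-r^{-2k}}
\le M+\frac{\eta^2}{1-r^{-2}}\cdot\frac{0.378^2}{(1-0.378^2)^2},
$$
and the last term is at most $0.21\,\eta^2$. Since
$\log R=1.76274\ldots$, inequality (\ref{eta}) gives $M>1.6487$. Thus
$$
\D(U)\le2\pi\left(\frac1{1.6487}+\frac{0.21\cdot0.114^2}{1.6487^2}
\right)<3.818.\qedhere
$$
\end{proof}

\section{Branch points near a closest pair}
We now check that the hypothesis of proposition \ref{slit} holds around
a closest pair. Place the pair at $\pm\frac12$, and put
$$
s(z):=\left|z-\tfrac12\right|+\left|z+\tfrac12\right|.
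$$
The sets $\{s<\sigma\}$ are the open ellipses with foci $\pm\frac12$ and
semi-axes $\frac\sigma2$ and $\frac12\sqrt{\sigma^2-1}$. We will use the
following upper bounds, which are read off from (\ref{delta}):
\begin{equation}\label{table}
\begin{array}{lll}
\de(2)<0.04928,&\de(2.27)<0.0231,&\de(2.6)<0.0059,\\
\de(2.68)<0.00364,&\de(2.732)<0.0025,&\de(2.83)<0.00097,\\
\de(2.91)<0.00027.&&
\end{array}
\end{equation}

\begin{prop}\label{pack}
Let $Z$ be a subset of the ellipse $\{s<3\}$, whose points are at
distance at least $1$ from one another and from $\pm\frac12$. Then
$$
\sum_{z\in Z}\de(s(z))<0.114.
$$
\end{prop}
\begin{proof}
A real point at distance at least $1$ from $\pm\frac12$ has $s\ge3$, so
$Z$ misses the real axis. It is therefore enough to assume that $Z$ lies
in the upper half-plane, and to bound the sum by $0.057$.

Let $z=x+iy\in Z$, and let $\rho\ge1$ be its distance to the nearer
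focus. The distance to the other focus is $\sqrt{\rho^2+2|x|}$, so
\begin{equation}\label{xy}
s(z)\ge1+\sqrt{1+2|x|},\qquad y^2\ge1-\left(|x|-\tfrac12\right)^2.
\end{equation}
Put $f(p):=\de(1+\sqrt{1+2p})$ for $0\le p\le\frac32$, so that
$\de(s(z))\le f(|x|)$. The function $f$ is decreasing and convex. Hence
for $0\le c\le1$
\begin{equation}\label{conv}
p+q\ge c\quad\Longrightarrow\quad f(p)+f(q)\le f(0)+f(c).
\end{equation}
We list the terms of the sum in decreasing order, and treat them in
three groups.

\smallskip
{\it The first three terms.} We claim that their sum is at most
\begin{equation}\label{three}
f(0)+f(0.914)+f(1)\le\de(2)+\de(2.68)+\de(2.732)<0.05542.
\end{equation}
Let $T$ be the set of points of $Z$ with $s<1+\sqrt3$. Any other point
contributes at most $f(1)$. By (\ref{xy}), the points of $T$ satisfy
$$
|x|<1,\qquad 0.866<y<\tfrac12\sqrt{3+2\sqrt3}<1.2713.
$$
So the abscissas of any two of them differ by more than
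$\sqrt{1-0.4053^2}>0.914$, and $T$ has at most three points. If it has
at most one, the claim is clear. If it has two, the claim follows from
(\ref{conv}) with $c=0.914$.

Suppose that $T$ has three points, with $x_1<x_2<x_3$. Then
$x_1<-0.828$ and $x_3>0.828$, and the equation of the ellipse
$s=1+\sqrt3$ gives $y_1,y_3<1.02$. If $y_2>1.02$, then $s(z_2)>2.27$, and
the three terms add up to at most
$$
\de(2.27)+2f(0.828)\le\de(2.27)+2\de(2.6)<0.035<f(0).
$$
If $y_2\le1.02$, then consecutive abscissas differ by more than
$\sqrt{1-0.154^2}>0.988$. By symmetry we may assume $x_2\ge0$, so that
$x_3>0.988$. Applying (\ref{conv}) to $|x_1|$ and $|x_2|$, and then
convexity once more, we bound the three terms by
$$
f(0)+2f(0.988)\le f(0)+f(0.976)+f(1).
$$
This proves the claim.

\smallskip
{\it The fourth term.} By (\ref{xy}), the points of $Z$ with $s<2.83$
satisfy $|x|<1.175$ and $0.737<y<1.324$. Their abscissas thus differ by
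more than $0.8$. As $3\cdot0.8>2\cdot1.175$, there are at most three
such points. So the fourth term is at most $\de(2.83)$.

\smallskip
{\it The remaining terms.} Write the points of $Z$ with $x\ge0$ as
$\frac12+\rho e^{i\varphi}$. Then $1\le\rho<\frac32$ and
$0<\varphi\le120^\circ$, and
$$
s=\rho+\sqrt{1+\rho^2+2\rho\cos\varphi}.
$$
For two such points the law of cosines gives
\begin{equation}\label{cos}
\cos(\varphi-\varphi')\le\frac{\rho^2+\rho'^2-1}{2\rho\rho'}.
\end{equation}
The right-hand side is convex in each of $\rho,\rho'\ge1$ separately, so
its maximum on a rectangle is attained at a corner. On $[1,\frac32]^2$
the maximum is $\frac79$, and therefore
$|\varphi-\varphi'|>38.9^\circ$.

Order the points so that $\varphi_1>\varphi_2>\cdots$. For $j\ge2$ we
have $\varphi_j<81.1^\circ$, so $\cos\varphi_j>0.154$, and then $s<3$
forces $\rho_j<1.27$. The maximum in (\ref{cos}) is less than $0.752$ on
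$[1,\frac32]\times[1,1.27]$, and less than $0.691$ on $[1,1.27]^2$. Hence
$$
\varphi_1-\varphi_2>41^\circ,\qquad
\varphi_j-\varphi_{j+1}>46^\circ\quad(j\ge2).
$$
So a third point has $\varphi_3<33^\circ$ and
$s>1+2\cos16.5^\circ>2.91$, and there is no fourth point. The same holds
for $x\le0$. Thus $Z$ has at most six points, and at most four of them
have $s\le2.91$.

\smallskip
By (\ref{table}) and (\ref{three}), the whole sum is less than
$$
0.05542+0.00097+2\cdot0.00027=0.05693.\qedhere
$$
\end{proof}

\begin{rem}
Little is lost here. For the points of the hexagonal lattice containing
$\pm\frac12$ the sum equals $2\de(2)+4\de(1+\sqrt3)=0.1085\ldots$\,.
\end{rem}

\section{The bound for the hyperelliptic locus}
It remains to transplant the function $U$ to the curve.

\begin{thm}\label{main}
Let $C$ be a hyperelliptic curve $y^2=\prod(x-p_i)$ of any genus, and
let $e$ be the segment joining a closest pair of its branch points. Then
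$$
m(J(C))\le\|\g_e\|^2<1.909.
$$
In particular $m_{\rm hyp}<1.91$, and no ppav $X$ with $m(X)\ge1.91$ lies
in the closure of $\I_g$.
\end{thm}
\begin{proof}
After an affine change of $x$ the pair is $\pm\frac12$, and all finite
branch points are at mutual distance at least $1$. The substitution
$$
x=\frac14\left(w+\frac1w\right)
$$
maps $|w|>1$ conformally onto the complement of $e$, and
$s(x)=\cosh\log|w|$. So the branch points other than $\pm\frac12$ in the
ellipse $\{s<3\}$ correspond to points $w_j$ with $r\le|w_j|<R$. By
proposition \ref{pack}, proposition \ref{slit} applies to them. Let
$\sigma_j$ be the slits and $U$ the function that it provides.

Let $A$ be the set $1\le|w|<R$ with the slits removed, and let $B$ be its
image in the $x$-plane. Then $B$ is an ellipse cut along finitely many
arcs that run out to its boundary. It is a simply connected domain, and
the only branch points in it are $\pm\frac12$. Over $B$ we can therefore
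write the curve as $y^2=(x^2-\frac14)q(x)^2$, with $q$ holomorphic and
nowhere zero. The function $w=2(x+y/q(x))$ identifies the preimage of
$B$ in $C$ with the annulus
$$
\tilde A:=A\cup\{w: 1/w\in A\}.
$$
Its core curve $|w|=1$ is the preimage of $e$.

Define $u:C\to\R/\Z$ by
$$
u:=\begin{cases}
\ \ \frac12(1-U(w))&\text{on }\tilde A\cap\{|w|\ge1\},\\
-\frac12(1-U(1/w))&\text{on }\tilde A\cap\{|w|\le1\},\\
\ \ \frac12&\text{outside }\tilde A.
\end{cases}
$$
This map is continuous and of class $W^{1,2}$. It is constant outside
$\tilde A$, and changes by $1$ across $\tilde A$. So $du$ is Poincar\'e
dual to $\pm\g_e$, and fact \ref{dir} gives
$$
\|\g_e\|^2\le\D(u)=2\cdot\tfrac14\,\D(U)<1.909.
$$
The assertion about the closure follows from the continuity of $m$.
\end{proof}

\begin{rem}
The proof bounds the capacity of the embedded annulus $\tilde A$, and so
also the extremal length of its core curve. Thus every hyperelliptic
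curve has extremal length systole less than $1.91$. For comparison,
Fortier Bourque, Mart\'\i nez-Granado and Vargas Pallete \cite{fmv}
showed that this systole equals $\sqrt2$ for the Bolza surface.
\end{rem}

Only the flat geometry near the closest pair was used, so the base of
the double cover may also be an elliptic curve.

\begin{prop}
If $C$ is a bielliptic curve of genus $g\ge7$, then $m(J(C))<1.91$.
\end{prop}
\begin{proof}
Let $C\to E=\C/L$ be a double cover. It has $2g-2\ge12$ branch points.
Scale the flat metric so that the least distance between two of them is
$1$, and let $\ell$ be the length of a shortest non-zero vector of $L$.

Suppose $\ell\ge3$. Then the lifts of the branch points to $\C$ are at
mutual distance at least $1$, and the open ellipse $\{s<3\}$ around a
closest pair embeds in $E$. The proof of theorem \ref{main} applies
without change.

Suppose $\ell<3$. The open discs of radius $\frac12\min(1,\ell)$ around
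the branch points are embedded and disjoint, so the area of $E$ is at
least $3\pi\min(1,\ell)^2$. Hence
$m(E)=\ell^2/\operatorname{area}(E)<3/\pi$. Pulling a harmonic form back
to $C$ doubles its squared norm, so $m(J(C))<6/\pi<1.91$.
\end{proof}

\section{Lower bounds from triangulations}
To see how much room is left, we take for the branch points the vertices
of a regular triangulation. If two edges $e,f$ have exactly one common
vertex, their preimages cross once, at a Weierstrass point, and
$\g_e\cdot\g_f=\pm1$. If they are disjoint, $\g_e\cdot\g_f=0$. The
preimage of a small neighborhood of a triangle with sides $e,f,k$ is a
torus with one hole, and so
\begin{equation}\label{tri}
\g_k=\pm\g_e\pm\g_f.
\end{equation}
On $H_1(C,\R)$ we define an operator and a quadratic form by summing
over all edges:
$$
F\g:=\sum_e(\g\cdot\g_e)\g_e,\qquad
n(\g):=\g\cdot F\g=\sum_e(\g\cdot\g_e)^2.
$$
Neither depends on the signs of the $\g_e$, and
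\begin{equation}\label{trace}
\Tr F^2=-\sum_e n(\g_e).
\end{equation}

We begin with the hexagonal lattice, which limits any estimate for the
cycle over a closest pair.

\begin{thm}\label{hex}
For every $c<\sqrt{500/151}=1.8196\ldots$ there is a hyperelliptic curve
with a closest pair of branch points for which $\|\g_e\|^2>c$.
\end{thm}
\begin{proof}
Take the branch points $a+b\exp(\pi i/3)$ with $1\le a,b\le2N$, and join
those at distance $1$. Each of the resulting edges joins a closest pair.
Let $Q$ be the real Gram matrix of the $\g_e$, let
$K:=(\g_e\cdot\g_f)$, and let $\lambda_j$ be the eigenvalues of the
Hermitian matrix $iK$. The matrices $Q\pm iK$ are positive semidefinite,
since they are the Gram matrix for the Hermitian form and its conjugate.
Taking traces in an orthonormal eigenbasis of $iK$, and then using
H\"older's inequality, we get
\begin{equation}\label{holder}
\sum_e\|\g_e\|^2\ge\sum|\lambda_j|\ge
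\frac{(\sum\lambda_j^2)^{3/2}}{(\sum\lambda_j^4)^{1/2}}
=\frac{(\sum_e n(\g_e))^{3/2}}{(\sum_e n(F\g_e))^{1/2}}.
\end{equation}

Let $e$ be an edge far from the boundary, with endpoints $v,v'$. It
meets ten other edges, so $n(\g_e)=10$. To compute $n(F\g_e)$, list the
cycles over the edges at $v$ in cyclic order as
$\g_0=\g_e,\g_1,\ldots,\g_5,\g_6=-\g_0$, oriented so that
$\g_i\cdot\g_j=1$ for $0<j-i<6$. The third side of the triangle between
the $j$'th and the $(j+1)$'st edge is disjoint from the other edges at
$v$. By (\ref{tri}), its cycle is therefore $\pm(\g_{j+1}-\g_j)$.

We have $F\g_e=S+S'$, where $S=\g_1+\cdots+\g_5$ and $S'$ is the
analogous sum at $v'$. The intersection numbers with
$\g_0,\ldots,\g_6$ are
$$
\begin{array}{c|rrrrrrr}
S&-5&-4&-2&0&2&4&5\\
S'&-5&-1&0&0&0&1&5\\ \hline
F\g_e&-10&-5&-2&0&2&5&10
\end{array}
$$
Here the signs of the entries $\mp1$ are forced by the first row applied
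at $v'$, which gives $|S'\cdot(\g_1-\g_0)|=|S'\cdot(\g_6-\g_5)|=4$. So the
values of $|F\g_e\cdot\g_f|$ are as follows.
\begin{itemize}
\item For $f=e$ the value is $10$. For the other edges at $v$ it is
$5,2,0,2,5$, and likewise at $v'$.
\item The eight neighbors of $e$ span an octagon. Taking differences in
the last row, we find on its sides the values $3,2,2,3$, twice.
\item Six vertices of the octagon are adjacent to only one of $v,v'$. On
the $18$ edges leaving the octagon from them the value is $1$.
\item On the four edges leaving it from the other two vertices the value
is at most $2$. Each of these lies in a triangle whose other sides have
the values $3$ and $1$, so by (\ref{tri}) its value is $2$.
\end{itemize}
All other edges give $0$. Hence
$$
n(F\g_e)=100+2\cdot58+2\cdot26+18+16=302.
$$
As $N\to\infty$, the proportion of edges near the boundary tends to zero,
and their contributions to the two sums on the right of (\ref{holder})
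are individually bounded. So the average of $\|\g_e\|^2$ is at least
$\sqrt{10^3/302}-o(1)$.
\end{proof}

This does not bound $m$ from below, because other periods may be shorter.
For that we turn to the regular polyhedra. Recall (see \cite{mum}) that
$H_1(C,\Z/2\Z)$ is the group of even sets $T$ of branch points modulo
complements. The intersection pairing is $|T\cap T'|$ modulo $2$, and
$\g_e$ corresponds to the endpoints of $e$. So if $\g\in H_1(C,\Z)$
reduces to $T$, then
\begin{equation}\label{cut}
n(\g)\ge\text{the number of edges with exactly one endpoint in }T.
\end{equation}

\smallskip
\noindent{\bf Genus 2:} As a check on the normalizations we take the
octahedron, that is, the Bolza curve $y^2=x(x^4-1)$. Its automorphism
group contains the quaternion group, which acts irreducibly on
$H_1(C,\R)$. Thus $n=c\|\cdot\|^2$ and $F^2=-c^2$ for some $c>0$, and
(\ref{trace}) gives $4c^2=12\cdot6$. By (\ref{cut}) the minimum of $n$ on
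non-zero periods is $n(\g_e)=6$. So $m=6/\sqrt{18}=\sqrt2$, the known
value (see \cite{bs}).

\smallskip
\noindent{\bf Genus 5:} The icosahedron gives a larger value. The curve
is classical, and we include the computation to have a self-contained
lower bound for $m_{\rm hyp}$.

\begin{prop}
For the curve $C:\ y^2=x(x^{10}+11x^5-1)$ we have
$$
m(J(C))=\frac t3+\frac2t=1.6331\ldots,
$$
where $t=2.4155\ldots$ is the ratio ${\rm K}'(k)/{\rm K}(k)$ of the
complete elliptic integrals for $k^2=\frac12-\frac{11}{10\sqrt5}$.
\end{prop}
\begin{proof}
We first find the small values of $n$. Each of the $30$ edges meets eight
others, so $n(\g_e)=8$. The right-hand side of (\ref{cut}) is even. For
$|T|=2$ it is $8$ if the two vertices are adjacent, and $10$ otherwise.
For $|T|=4$ it is at least $20-2\cdot5=10$, as no four vertices are
pairwise adjacent. For $|T|=6$ it is at least $3(5-\sqrt5)>8$, because
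$5-\sqrt5$ is the least positive eigenvalue of the Laplacian of the
icosahedral graph. So $n\ge8$ on non-zero periods, and $n\ge32$ on those
divisible by $2$. If $\g\equiv\g_e$ modulo $2$ and $\g\ne\pm\g_e$, the
parallelogram law for $\frac12(\g\pm\g_e)$ gives $n(\g)\ge24$. Thus
\begin{equation}\label{ten}
n(\g)\ge10\quad\text{for every non-zero period other than the }\pm\g_e.
\end{equation}

Next we compare $n$ with $\|\cdot\|^2$. The group $A_5$ acts on $C$, and
the holomorphic differentials form its five-dimensional irreducible
representation, which has a real form $W$. So $H_1(C,\R)=W\otimes\R^2$.
Every invariant bilinear form on this space is the product of a fixed
invariant inner product on $W$ and a form on $\R^2$. Choose coordinates
on $\R^2$ in which the intersection pairing corresponds to the
determinant. Then $\|\cdot\|^2$ corresponds to a positive form of
determinant $1$. If $n$ corresponds to a form of determinant $\Delta$,
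then $F^2=-\Delta$, and (\ref{trace}) gives $\Delta=30\cdot8/10=24$. So
the eigenvalues of $\|\cdot\|^2$ with respect to $n/\sqrt{24}$ are $\mu$
and $1/\mu$ for some $\mu>0$, each taken five times.

To find $\mu$ we use the plane $P\subset H_1(C,\R)$ fixed by the
automorphism of order five that lies over $x\mapsto\exp(2\pi i/5)x$. The
quotient by this automorphism is the elliptic curve
$$
E:\ v^2=u(u^2+11u-1),\qquad u=x^5,\quad v=x^2y.
$$
We have $E\cong\C/(\Z+it\Z)$, where the period $1$ is the cycle over the
interval $0\le u\le\frac12(5\sqrt5-11)$. Let $\a\in P$ be the pullback of
this cycle. Then $\|\a\|^2=5/t$.

The class $\a$ is the sum of the five cycles over the edges at $x=0$,
suitably oriented. Its intersection numbers with these five cycles are
equal and add up to $\a\cdot\a=0$, so they vanish. By (\ref{tri}), $\a$ is
then also orthogonal to the cycles over the sides of the pentagon around
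$x=0$. The ten further edges that touch this pentagon give $\pm1$. Hence
$n(\a)=10$.

Complex conjugation preserves $P$ and both quadratic forms, and reverses
the intersection pairing. So it has two distinct eigenlines in $P$,
orthogonal for both forms, and $\a$ spans one of them. We may therefore
take
$$
\mu=\frac{\sqrt{24}\,\|\a\|^2}{n(\a)}=\frac{\sqrt6}t=1.014\ldots\,.
$$

By (\ref{ten}), every non-zero period other than the $\pm\g_e$ has
squared length at least $10/(\sqrt{24}\,\mu)=5t/6>2$. The $\g_e$ all have
the same length. For a basis $\xi_i$ of $H_1(C,\R)$ that is orthonormal
for $\|\cdot\|$ we get
$$
30\|\g_e\|^2=\sum_{f,i}(\xi_i\cdot\g_f)^2=\sum_i n(\xi_i)
=5\sqrt{24}\left(\mu+\frac1\mu\right).
$$
This gives $\|\g_e\|^2=2/t+t/3$.
\end{proof}

{\bf Final remark.} By theorem \ref{hex}, an estimate valid for every
closest pair cannot bring the upper bound for $m_{\rm hyp}$ below
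$1.819$. On the other hand, every triangulation of the sphere has
vertices of valence less than six, and in the examples above a smaller
valence goes with a shorter period. This suggests that $m_{\rm hyp}$ is
smaller than $1.819$, but we have not proved it.

\end{document}
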